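\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}

\begin{document}
\title[An elementary proof of Bogomolov-Sommese type vanishing]
{An elementary proof of the Bogomolov-Sommese type vanishing theorem for positive singular Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's Bogomolov-Sommese type vanishing theorem for big line bundles with multiplier ideal sheaves.
It consists of one integration by parts with respect to the dual metric, followed by the Hahn-Banach theorem.
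It uses no complete metric, no global regularization, no Siu decomposition and no earlier global vanishing theorem.
The same argument gives the underlying $L^2$-estimate on every K\"ahler manifold and proves both vector bundle versions of the theorem, one of them with a hypothesis removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Multiplier ideal sheaves make it possible to extend the classical vanishing theorems to line bundles with singular metrics.
The model is the Demailly-Nadel vanishing theorem (cf.\,\cite{Nad90}, \cite{Dem93}), which concerns $(n,q)$-forms.
The purpose of this article is to show that its counterpart for $(p,n)$-forms has an elementary proof.

In what follows, $X$ is a complex manifold of dimension $n$.
A singular Hermitian metric on a holomorphic line bundle $L$ is given locally by $h=e^{-\varphi}$ with $\varphi\in L^1_{loc}$.
Its curvature is the current $i\Theta_{L,h}=\idd\varphi$, and $\mathscr{I}(h)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is integrable.

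If $X$ is projective and $L$ is big, then Bogomolov's theorem \cite{Bog78} and Serre duality give $H^n(X,\Omega^p_X\otimes L)=0$ for $p>0$.
Watanabe refined this as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Wat23}}]\label{thm:line}
Let $(X,\omega)$ be a compact K\"ahler manifold and let $h$ be a singular Hermitian metric on a holomorphic line bundle $L$ such that $i\Theta_{L,h}\geq\varepsilon\omega$ as currents, where $\varepsilon>0$. Then
\begin{align*}
    H^n(X,\Omega_X^p\otimes L\otimes\mathscr{I}(h))=0\qquad\text{for all } p>0.
\end{align*}
\end{theorem}

In \cite{Wat23} the manifold is assumed to be projective. This follows from the other hypotheses, but we will not use it.

The original proof removes a hypersurface to obtain a Stein manifold, exhausts it, regularizes $h$ and perturbs $\omega$ into complete metrics.
It then needs a comparison of curvature operators, three successive weak limits and an extension across the hypersurface.
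Li, Meng, Ning, Wang and Zhou \cite{LMNWZ22} generalized the theorem to pseudo-effective line bundles.
The shortest derivation we know of is that of Meng, Qing and Zhou \cite[Section 4]{MQZ26} (see also \cite{LMPQZ26}), and it is a reduction to another vanishing theorem.
It combines the coherence of $\mathscr{I}(h)$, Serre duality for coherent sheaves and the description of $\mathscr{I}(h)$ in codimension one by the Siu decomposition \cite[Proposition 3.2]{DP03}.
It then applies the Bogomolov-Boucksom theorem \cite{Bou02} to the line bundle $L\otimes\mathscr{I}(h)^{**}$.

Our proof uses none of these tools. It rests on two observations.
First, every $(p,n)$-form is $\dbar$-closed. Hence solving $\dbar u=f$ only requires an inequality for smooth compactly supported $L^*$-valued $(n-p,0)$-forms, and completeness plays no role.
Second, this inequality is the integral of a \emph{local} inequality of currents which is \emph{linear} in the locally bounded metric $h^*=e^{\varphi}$.
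Hence it is enough to mollify $\varphi$ in each chart separately, and the mollifications need not be glued.
The only $L^2$ existence theorem that we quote for Theorem \ref{thm:line} is H\"ormander's theorem on a ball, for the standard resolution of $\mathscr{I}(h)$.
The whole proof is in Section \ref{sec:line}.

The ingredients have well-known sources.
The integration by parts is a form of Siu's $\partial\dbar$-Bochner-Kodaira technique \cite{Siu82}, and Demailly \cite{Dem02} carried it out with a singular metric for \emph{holomorphic} $L^*$-valued forms.
The duality argument is H\"ormander's, in the form used for one variable in \cite{Ber10}.
Mollification of the dual metric comes from \cite{BP08} and \cite{Rau15}.
Liu and Zhang \cite[Section 3]{LZ26}, following earlier work of Liu, use the linearity in $h^*$ on domains in $\mathbb{C}^n$ in the opposite direction, to deduce positivity from $L^2$-estimates.
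Our contribution is to write the inequality for arbitrary smooth forms in a local divergence form, and to observe that this suffices for the theorem.

The argument does not depend on the rank.
Let $E$ be a holomorphic vector bundle of rank $r$ with a singular Hermitian metric $h$.
With the positivity notions recalled in Definition \ref{def:strict}, we obtain the two other vanishing theorems of \cite{Wat23}.

\begin{theorem}[{cf.\,\cite[Theorem 1.2]{Wat23}}]\label{thm:dualNak}
Let $(X,\omega)$ be a compact K\"ahler manifold. If $h$ is strictly dual Nakano $\delta_\omega$-positive, then
\begin{align*}
    H^n(X,\Omega_X^p\otimes E)=0\qquad\text{for all } p>0.
\end{align*}
\end{theorem}

The statement in \cite{Wat23} also assumes that $\det h$ is bounded. We do not need this.

\begin{theorem}[{cf.\,\cite[Theorem 1.3]{Wat23}}]\label{thm:Grif}
Let $(X,\omega)$ be a compact K\"ahler manifold. If $h$ is strictly Griffiths $\delta_\omega$-positive, then
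\begin{align*}
    H^n(X,\Omega_X^p\otimes\mathscr{E}(h\otimes\det h))=0\qquad\text{for all } p>0.
\end{align*}
\end{theorem}

The statement in \cite{Wat23} also records that $H^q(X,K_X\otimes\mathscr{E}(h\otimes\det h))=0$ for $q>0$.
That is an earlier theorem of Inayama \cite[Theorem 1.6]{Ina22}, which is quoted there, and we do not reprove it.

\section{Proof of Theorem \ref{thm:line}}\label{sec:line}

The theorems are trivial for $p>n$. We fix $1\leq p\leq n$ and put
\begin{align*}
    k=n-p,\qquad c_k=i^{k^2},\qquad \eta=\frac{\omega^{p-1}}{(p-1)!},\qquad dV=\frac{\omega^n}{n!}.
\end{align*}
Note that $c_{k+1}=(-1)^kic_k$.
Norms are normalized so that the $dz_I\wedge d\overline{z}_J$ are orthonormal at a point where $\omega=i\sum dz_j\wedge d\overline{z}_j$.
We write $\|u\|^2_h=\int_X|u|^2_h\,dV$.

We deduce Theorem \ref{thm:line} from the following estimate, which is proved for projective manifolds in \cite[Theorem 2.1]{Wat23}.

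\begin{theorem}\label{thm:L2}
Let $(X,\omega)$ be any K\"ahler manifold and let $h$ be a singular Hermitian metric on $L$ with $i\Theta_{L,h}\geq\varepsilon\omega$, where $\varepsilon>0$.
Then every $f\in L^2_{p,n}(X,L,h)$ can be written as $f=\dbar u$, where $u\in L^2_{p,n-1}(X,L,h)$ and
\begin{align*}
    \|u\|^2_h\leq\frac{1}{p\varepsilon}\|f\|^2_h.
\end{align*}
\end{theorem}

Theorem \ref{thm:L2} is the dual form of the next proposition. For smooth $h$, the proposition is a case of the Bochner-Kodaira-Nakano inequality.

\begin{proposition}\label{prop:apriori}
Under the hypotheses of Theorem \ref{thm:L2}, every smooth compactly supported $L^*$-valued $(k,0)$-form $v$ satisfies
\begin{align*}
    p\varepsilon\|v\|^2_{h^*}\leq\|\dbar v\|^2_{h^*}.
\end{align*}
\end{proposition}

To prove it, we introduce two currents.
Let $F$ be a holomorphic vector bundle and $g$ a Hermitian metric on $F$ with locally integrable coefficients. In this section only $F=L^*$ is needed.
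For $F$-valued forms we use the sesquilinear pairing $\{\alpha\otimes e,\beta\otimes e'\}_g=(e,e')_g\,\alpha\wedge\overline{\beta}$.
For a smooth $F$-valued $(k,0)$-form $v$, we define
\begin{align*}
    S_g(v)&=-ic_k\Bigl(\partial\{v,v\}_g+\{\dbar v,v\}_g-(-1)^k\{v,\dbar v\}_g\Bigr)\wedge\eta,\\
    R_g(v)&=dS_g(v)+\bigl(|\dbar v|^2_g-p\varepsilon|v|^2_g\bigr)dV.
\end{align*}
These currents are globally defined and supported in $\operatorname{supp}v$.
They are obtained by applying linear differential operators with smooth coefficients to $g$. Therefore
\begin{align}\label{eq:cont}
    g_\nu\to g\ \text{ in } L^1_{loc}\quad\Longrightarrow\quad R_{g_\nu}(v)\to R_g(v)\ \text{ as currents.}
\end{align}

\begin{lemma}\label{lem:pointwise}
If $F$ is a line bundle and $g$ is smooth with $i\Theta_{F,g}\leq-\varepsilon\omega$, then $R_g(v)\geq0$.
\end{lemma}

\begin{proof}
Let $D=D'+\dbar$ be the Chern connection and $\Theta=D^2$ its curvature. We use the Leibniz rule
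\begin{align*}
    d\{a,b\}=\{Da,b\}+(-1)^{\deg a}\{a,Db\}.
\end{align*}
It gives $\partial\{v,v\}=\{D'v,v\}+(-1)^k\{v,\dbar v\}$, so that $S_g(v)=-ic_k\{Dv,v\}\wedge\eta$.
Applying it once more and using $d\eta=0$, we get
\begin{align}\label{eq:dS}
    dS_g(v)=\Bigl(-c_k\{i\Theta v,v\}+c_{k+1}\{D'v,D'v\}+c_{k+1}\{\dbar v,\dbar v\}\Bigr)\wedge\eta.
\end{align}
The mixed terms of $\{Dv,Dv\}\wedge\eta$ vanish because they have bidegree $(n\pm1,n\mp1)$.

We estimate the three terms at a point where $\omega=i\sum dz_j\wedge d\overline{z}_j$.
For $(k+1,0)$-forms $\alpha,\beta$ we have $c_{k+1}\{\alpha,\beta\}\wedge\eta=\langle\alpha,\beta\rangle\,dV$.
Hence the second term of \eqref{eq:dS} is $|D'v|^2dV\geq0$. It also follows that, for $(k,0)$-forms $a,b$,
\begin{align}\label{eq:wedge}
    c_k\,i\,dz_j\wedge d\overline{z}_l\wedge\{a,b\}\wedge\eta=\langle dz_j\wedge a,\,dz_l\wedge b\rangle\,dV.
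\end{align}

For the first term, choose the coordinates so that also $i\Theta=-i\sum\lambda_j\,dz_j\wedge d\overline{z}_j$ at the point. Then $\lambda_j\geq\varepsilon$.
Since $\sum_j|dz_j\wedge v|^2=(n-k)|v|^2=p|v|^2$, formula \eqref{eq:wedge} gives
\begin{align}\label{eq:curv}
    -c_k\{i\Theta v,v\}\wedge\eta=\sum_j\lambda_j|dz_j\wedge v|^2dV\geq p\varepsilon|v|^2dV.
\end{align}

For the third term, write $\dbar v=\sum_jd\overline{z}_j\wedge w_j$ with $(k,0)$-forms $w_j$. Then
\begin{align*}
    c_{k+1}\{\dbar v,\dbar v\}=-c_k\sum_{j,l}i\,dz_l\wedge d\overline{z}_j\wedge\{w_j,w_l\}.
\end{align*}
Let $\iota_j$ be the contraction with $\partial/\partial z_j$. It is the adjoint of $dz_j\wedge\bullet$, and $\iota_j(dz_l\wedge a)=\delta_{jl}a-dz_l\wedge\iota_ja$.
So \eqref{eq:wedge} gives
\begin{align*}
    c_{k+1}\{\dbar v,\dbar v\}\wedge\eta
    &=-\sum_{j,l}\langle dz_l\wedge w_j,\,dz_j\wedge w_l\rangle\,dV\\
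    &=\Bigl(\Bigl|\sum_j\iota_jw_j\Bigr|^2-\sum_j|w_j|^2\Bigr)dV\geq-|\dbar v|^2dV.
\end{align*}
Adding the three estimates, we obtain $R_g(v)\geq0$.
\end{proof}

From now on, $\rho_\nu(z)=\nu^{2n}\rho(\nu z)$ denotes a standard radial mollifier on $\mathbb{C}^n$.

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
On a small coordinate ball, write $h^*=e^{\varphi}$ and $\omega=\idd\psi$.
After a change on a null set, $\varphi-\varepsilon\psi$ is plurisubharmonic. On a smaller ball, the smooth functions
\begin{align*}
    \varphi_\nu=(\varphi-\varepsilon\psi)\ast\rho_\nu+\varepsilon\psi
\end{align*}
therefore decrease to $\varphi$ and satisfy $\idd\varphi_\nu\geq\varepsilon\omega$.
The metrics $g_\nu=e^{\varphi_\nu}$ on $L^*$ satisfy the hypothesis of Lemma \ref{lem:pointwise}, and they converge to $h^*$ in $L^1_{loc}$ by dominated convergence.
By \eqref{eq:cont}, $R_{h^*}(v)\geq0$ on this ball.

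Positivity of a current is a local property, so $R_{h^*}(v)\geq0$ on $X$.
Evaluate this current on a nonnegative test function equal to $1$ near $\operatorname{supp}v$.
The term $dS_{h^*}(v)$ contributes zero, and what remains is $\|\dbar v\|^2_{h^*}-p\varepsilon\|v\|^2_{h^*}\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Since $h^*$ is locally integrable, the Cauchy-Schwarz inequality shows that forms which are $L^2$ for $h$ have locally integrable coefficients. So they define currents.
The pairing $(a,b)\mapsto\int_Xa\wedge b$ identifies $L^2_{p,q}(X,L,h)$ isometrically with the dual of the Hilbert space $L^2_{k,n-q}(X,L^*,h^*)$.
For $v$ as in Proposition \ref{prop:apriori}, we thus have
\begin{align*}
    \Bigl|\int_Xf\wedge v\Bigr|\leq\|f\|_h\|v\|_{h^*}\leq(p\varepsilon)^{-1/2}\|f\|_h\|\dbar v\|_{h^*}.
\end{align*}
Hence $\dbar v\mapsto(-1)^{p+n}\int_Xf\wedge v$ is a well-defined bounded linear functional on a subspace of $L^2_{k,1}(X,L^*,h^*)$.
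The Hahn-Banach theorem gives $u\in L^2_{p,n-1}(X,L,h)$ with $\|u\|_h\leq(p\varepsilon)^{-1/2}\|f\|_h$ and
\begin{align*}
    \int_Xu\wedge\dbar v=(-1)^{p+n}\int_Xf\wedge v\qquad\text{for all } v.
\end{align*}
This says that $\dbar u=f$ as currents.
\end{proof}

It remains to pass to sheaf cohomology. This is done as in the usual proof of the Demailly-Nadel theorem, by means of the following local result.

\begin{theorem}[{cf.\,\cite[Theorem 4.4.2]{Hor90}}]\label{thm:Hor}
Let $\varphi$ be plurisubharmonic on a ball $B\subset\mathbb{C}^n$ and let $q\geq1$.
Every $\dbar$-closed $(p,q)$-form in $L^2(B,e^{-\varphi})$ is $\dbar$ of a $(p,q-1)$-form in $L^2(B,e^{-\varphi})$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\mathscr{L}^q$ be the sheaf of measurable $L$-valued $(p,q)$-forms $u$ such that $u$ and $\dbar u$ are locally $L^2$ for $h$.
It is a module over the smooth functions, hence a fine sheaf.
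The complex $(\mathscr{L}^\bullet,\dbar)$ is exact in positive degrees by Theorem \ref{thm:Hor}.
Its kernel in degree $0$ is $\Omega^p_X\otimes L\otimes\mathscr{I}(h)$, because $\dbar$-closed $(p,0)$-currents are holomorphic. Thus
\begin{align*}
    H^n(X,\Omega^p_X\otimes L\otimes\mathscr{I}(h))\cong\Gamma(X,\mathscr{L}^n)\big/\,\dbar\,\Gamma(X,\mathscr{L}^{n-1}).
\end{align*}
Since $X$ is compact, $\Gamma(X,\mathscr{L}^n)=L^2_{p,n}(X,L,h)$, and the quotient is zero by Theorem \ref{thm:L2}.
\end{proof}

\section{Smooth Hermitian metrics and Nakano negativity}

In this section, we extend Lemma \ref{lem:pointwise} to higher rank.
Let $g$ be a smooth Hermitian metric on a holomorphic vector bundle $F$.
At a point $x$ where $\omega=i\sum dz_j\wedge d\overline{z}_j$, write $\Theta_{F,g}=\sum\Theta_{jl}\,dz_j\wedge d\overline{z}_l$ and put
\begin{align*}
    \theta(u)=\sum_{j,l}(\Theta_{jl}u_j,u_l)_g,\qquad u=(u_1,\ldots,u_n)\in F_x^{\oplus n}.
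\end{align*}

\begin{definition}\label{def:smooth}
For $c\in\mathbb{R}$, we write $i\Theta_{F,g}\leq_{Nak}c\,\omega$ if $\theta(u)\leq c\sum_j|u_j|^2_g$ for all $x$ and $u$.
We call $g$ \emph{Nakano semi-negative} if this holds with $c=0$.
We call $g$ \emph{Griffiths semi-negative} if $\theta(u)\leq0$ whenever $u_j=\xi_js$ with $\xi\in\mathbb{C}^n$ and $s\in F_x$.
The relation $\geq_{Nak}$ and semi-positivity are defined by reversing the inequalities.
\end{definition}

For Theorem \ref{thm:Grif} we will use the Demailly-Skoda theorem, which is a statement of pointwise linear algebra.

\begin{theorem}[{cf.\,\cite{DS79}, \cite[Theorem 7.2]{LSY13}}]\label{thm:DS}
If the smooth metric $g$ is Griffiths semi-negative, then $g\otimes\det g$ is Nakano semi-negative and its dual is Nakano semi-positive.
\end{theorem}

\begin{lemma}\label{lem:rank}
If $g$ is smooth and $i\Theta_{F,g}\leq_{Nak}-\varepsilon\omega$, then $R_g(v)\geq0$ for every smooth $F$-valued $(k,0)$-form $v$.
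\end{lemma}

\begin{proof}
In the proof of Lemma \ref{lem:pointwise}, the rank entered only in \eqref{eq:curv}.
Write $dz_j\wedge v=\sum_{|I|=k+1}dz_I\otimes u_{I,j}$ and $u_I=(u_{I,1},\ldots,u_{I,n})$. By \eqref{eq:wedge},
\begin{align*}
    -c_k\{i\Theta v,v\}\wedge\eta=-\sum_I\theta(u_I)\,dV\geq\varepsilon\sum_j|dz_j\wedge v|^2dV=p\varepsilon|v|^2dV,
\end{align*}
which replaces \eqref{eq:curv}.
\end{proof}

\section{Singular Hermitian metrics and the $L^2$-estimate}

We now extend Proposition \ref{prop:apriori} and Theorem \ref{thm:L2} to vector bundles.
A \emph{singular Hermitian metric} $h$ on $E$ is a measurable family of Hermitian forms on the fibers which is finite and positive definite almost everywhere.
The holomorphic germs $s$ with $|s|^2_h$ integrable form the subsheaf $\mathscr{E}(h)$ of $\mathscr{O}(E)$.

\begin{definition}[{cf.\,\cite{BP08}, \cite{Rau15}}]\label{def:sing}
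Let $G$ be a singular Hermitian metric on $F$ with locally integrable coefficients.
\begin{itemize}
    \item[(1)] $G$ is \emph{Griffiths semi-negative} if $|s|^2_G$ is plurisubharmonic for every local holomorphic section $s$ of $F$.
    \item[(2)] $G$ is \emph{Nakano semi-negative} if $\idd\bigl(c_{n-1}\{s,s\}_G\bigr)\geq0$ for every local holomorphic $F$-valued $(n-1,0)$-form $s$.
\end{itemize}
\end{definition}

For smooth metrics, these conditions agree with those of Definition \ref{def:smooth} (see \cite{Ber09}, \cite{Rau15}).
In \cite{Wat23}, condition (1) is stated with $|s|_G$ plurisubharmonic, which implies the condition above.
The form $c_{n-1}\{s,s\}_G$ is the one denoted there by $T^G_u$, where $u$ is the $n$-tuple of coefficients of $s$.

\begin{definition}[{cf.\,\cite[Definitions 4.7 and 4.11]{Wat23}}]\label{def:strict}
Let $\delta>0$. A singular Hermitian metric $h$ on $E$ is \emph{strictly Griffiths} (resp. \emph{strictly dual Nakano}) \emph{$\delta_\omega$-positive} if $h^*e^{-\delta\psi}$ is Griffiths (resp. Nakano) semi-negative for every local potential $\psi$ of $\omega$.
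\end{definition}

Case (a) of the next theorem is proved for projective manifolds in \cite[Theorem 4.12]{Wat23}.

\begin{theorem}\label{thm:L2vb}
Let $(X,\omega)$ be any K\"ahler manifold, and consider one of the following cases.
\begin{itemize}
    \item[(a)] $h$ is strictly dual Nakano $\delta_\omega$-positive, $(W,H)=(E,h)$ and $\varepsilon=\delta$.
    \item[(b)] $h$ is strictly Griffiths $\delta_\omega$-positive, $(W,H)=(E\otimes\det E,\,h\otimes\det h)$ and $\varepsilon=(r+1)\delta$.
\end{itemize}
Then the conclusions of Proposition \ref{prop:apriori} and Theorem \ref{thm:L2} hold with $(W,H)$ in place of $(L,h)$.
\end{theorem}

All that is needed is the following local regularization (cf.\,\cite{BP08}, \cite{Rau15}).

\begin{lemma}\label{lem:reg}
In both cases, every point has a neighborhood with smooth Hermitian metrics $g_\nu$ on $W^*$ such that $g_\nu\to H^*$ in $L^1_{loc}$ and $i\Theta_{W^*,g_\nu}\leq_{Nak}-\varepsilon\omega$.
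In case $\mathrm{(b)}$, we can also arrange that the dual metrics $H_\nu=g_\nu^*$ increase to $H$ almost everywhere and satisfy $i\Theta_{W,H_\nu}\geq_{Nak}\varepsilon\omega$.
\end{lemma}

\begin{proof}
Work on a coordinate ball where $E$ is trivial and $\omega=\idd\psi$. Put $G=h^*e^{-\delta\psi}$ and $G_\nu=G\ast\rho_\nu$.
On a smaller ball and for large $\nu$, the $G_\nu$ are smooth and positive definite, and they converge to $G$ in $L^1$.
The conditions of Definition \ref{def:sing} are linear in $G$ and invariant under translations, and $G_\nu$ is an average of translates of $G$.
So $G_\nu$ is Nakano semi-negative in case (a) and Griffiths semi-negative in case (b).

In case (a), take $g_\nu=G_\nu e^{\delta\psi}$. In case (b), take
\begin{align*}
    g_\nu=(G_\nu\otimes\det G_\nu)\,e^{(r+1)\delta\psi}.
\end{align*}
The curvature bounds follow, in case (b) by Theorem \ref{thm:DS}.
In case (b), $|s|^2_G$ is plurisubharmonic for each constant section $s$, so $G_\nu$ decreases to $G$.
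Hence $g_\nu$ decreases to $h^*\otimes\det h^*=H^*$, and it converges in $L^1_{loc}$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2vb}]
By Lemmas \ref{lem:reg} and \ref{lem:rank} and by \eqref{eq:cont}, $H^*$ is locally integrable and $R_{H^*}(v)\geq0$ near every point.
The last paragraph of the proof of Proposition \ref{prop:apriori} and the proof of Theorem \ref{thm:L2} use nothing else, so they apply without change.
\end{proof}

\section{Proofs of Theorems \ref{thm:dualNak} and \ref{thm:Grif}}

\begin{proof}[Proof of Theorem \ref{thm:dualNak}]
By Serre duality for vector bundles, $H^n(X,\Omega^p_X\otimes E)$ is dual to $H^0(X,\Omega^k_X\otimes E^*)$.
For $v$ in the latter space, Theorem \ref{thm:L2vb}\,(a) gives $p\delta\|v\|^2_{h^*}\leq\|\dbar v\|^2_{h^*}=0$.
Since $h^*$ is positive definite almost everywhere, $v=0$.
\end{proof}

For Theorem \ref{thm:Grif} we need a substitute for Theorem \ref{thm:Hor}.
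It is known (cf.\,\cite[Theorem 6.1]{Wat23}), and we include the standard proof.
This uses the following case of the H\"ormander-Demailly theorem for smooth metrics.

\begin{theorem}[{cf.\,\cite[Chapter VIII, Theorem 6.1]{Dem-book}}]\label{thm:HD}
Let $B$ be a ball with a K\"ahler metric $\omega$, let $H'$ be a smooth Hermitian metric on a holomorphic vector bundle $W$ over $B$ with $i\Theta_{W,H'}\geq_{Nak}\varepsilon\omega$, and let $q\geq1$.
Every $\dbar$-closed $f\in L^2_{n,q}(B,W,H')$ is equal to $\dbar u$ for some $u$ with $q\varepsilon\|u\|^2_{H'}\leq\|f\|^2_{H'}$.
\end{theorem}

\begin{lemma}\label{lem:local}
Let $(W,H)$ be as in Theorem \ref{thm:L2vb}\,$\mathrm{(b)}$ and let $q\geq1$.
On every sufficiently small coordinate ball $B$ around a given point, each $\dbar$-closed $f\in L^2_{p,q}(B,W,H)$ is equal to $\dbar u$ for some $u\in L^2_{p,q-1}(B,W,H)$.
\end{lemma}

\begin{proof}
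Take $B$ so small that the metrics $H_\nu$ of Lemma \ref{lem:reg} are defined near $\overline{B}$.
Write $f=\sum_Idz_I\wedge f_I$ with $(0,q)$-forms $f_I$. Treating each $dz_1\wedge\cdots\wedge dz_n\wedge f_I$ separately, we may assume that $p=n$.
Theorem \ref{thm:HD} gives solutions of $\dbar u_\nu=f$ such that, for $\mu\leq\nu$,
\begin{align*}
    q\varepsilon\|u_\nu\|^2_{H_\mu}\leq q\varepsilon\|u_\nu\|^2_{H_\nu}\leq\|f\|^2_{H_\nu}\leq\|f\|^2_H.
\end{align*}
The norms $\|\cdot\|_{H_\mu}$ on $B$ are mutually equivalent, so a subsequence of $(u_\nu)$ converges weakly for all of them.
Its limit $u$ satisfies $\dbar u=f$ and $q\varepsilon\|u\|^2_{H_\mu}\leq\|f\|^2_H$ for every $\mu$.
By monotone convergence, $\|u\|_H<+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Grif}]
Let $(W,H)=(E\otimes\det E,\,h\otimes\det h)$, and define the fine sheaves $\mathscr{L}^q$ as in the proof of Theorem \ref{thm:line}, with $(W,H)$ in place of $(L,h)$.
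By Lemma \ref{lem:local}, they form a resolution of $\Omega^p_X\otimes\mathscr{E}(H)$.
Since $X$ is compact, Theorem \ref{thm:L2vb}\,(b) shows that $\dbar\colon\Gamma(X,\mathscr{L}^{n-1})\to\Gamma(X,\mathscr{L}^n)$ is surjective.
Hence $H^n(X,\Omega^p_X\otimes\mathscr{E}(H))=0$.
\end{proof}

\end{document}
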